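\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\op}{\mathrm{op}}

\begin{document}

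\title[A short proof of Kase's theorem]
{A short proof of Kase's theorem on weak orders and support $\tau$-tilting posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kase determined the finite dimensional algebras whose support $\tau$-tilting poset is the
weak order on the symmetric group $\Sym_{n+1}$. We give a short elementary proof of this
theorem in terms of torsion classes. Sufficiency rests on counting the unknowns and equations
of one linear system, and necessity on comparing the supports of certain bricks. The case of
preprojective algebras is not assumed.
\end{abstract}
\maketitle

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} enlarged the class of tilting modules to that of support
$\tau$-tilting modules, in which every summand can be mutated. These modules form a poset,
which embeds in the lattice of torsion classes. For some algebras it is a classical poset, as
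the following result of Mizuno shows.

\begin{theorem}[{\cite[Theorem 2.30]{M}}]\label{mizuno}
The weak order on the Weyl group of a Dynkin quiver is the support $\tau$-tilting poset of
the preprojective algebra of that quiver.
\end{theorem}

In type $A_n$ the group is $\Sym_{n+1}$. The same poset was obtained by Iyama and Zhang
\cite{IZ} from the Auslander algebra of $k[X]/(X^n)$, and by Barnard, Carroll and Zhu
\cite{BCZ} from the double quiver of type $A_n$ modulo its $2$-cycles. Kase \cite{K1} found
all algebras with this poset (Theorem \ref{main} below). Related classifications are given in
\cite{AK,K2}.

The proof of sufficiency in \cite{K1} constructs explicit two-term complexes, decides by a
long case analysis when they have no extensions, and compares the result with Theorem
\ref{mizuno}. The proof of necessity is an induction on $n$ which uses Jasso's reduction
\cite{J} and calculations with reduced expressions.

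In this paper we prove the theorem without these tools. From $\tau$-tilting theory we need only
the general fact that a finite support $\tau$-tilting poset is the lattice of all torsion
classes. For sufficiency, we attach a permutation to a torsion class by recording the supports
of the string modules in it. This follows \cite{BCZ}, where all indecomposable modules are
strings. The main new step is Lemma \ref{key}, which produces morphisms between strings and an
\emph{arbitrary} module from its dimension vector alone. For necessity, we read off vertices and
supports from the poset, as in \cite{K1,K2}. We then observe that a brick with a given simple top
is determined by its support. This gives all the required conditions at once.

\subsection*{Notation}
We fix an algebraically closed field $k$, a finite quiver $Q$, an admissible ideal $I$ of $kQ$
and $\Lambda=kQ/I$. The quiver $Q$ without its loops is written $Q^\circ$.
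\begin{enumerate}[1.]
\item Paths are composed from left to right. A \emph{cycle} is a closed path of positive
length, possibly a loop.
\item Modules are finite dimensional right modules, and $D=\Hom_k(-,k)$.
\item A vertex $i$ has idempotent $e_i$ and simple module $S_i$. We put
$\Supp M=\{i\mid Me_i\neq0\}$.
\item $J$ is the radical of $\Lambda$, and $R_i=e_iJe_i$ is the radical of the local algebra
$e_i\Lambda e_i$.
\end{enumerate}

\section{Preliminary}

This section collects what we need about torsion classes and the weak order.

\subsection{Support $\tau$-tilting modules and torsion classes}
A \emph{torsion class} is a class $\T$ of modules closed under factor modules and extensions.
The class $\T^\perp=\{N\mid\Hom_\Lambda(\T,N)=0\}$ is closed under submodules and extensions,
and each module $M$ has a submodule $M'\in\T$ with $M/M'\in\T^\perp$. For any module $N$, the
class ${}^\perp N=\{M\mid \Hom_\Lambda(M,N)=0\}$ is a torsion class. The torsion classes form a
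lattice $\tors\Lambda$ under inclusion, and $\T\mapsto D(\T^\perp)$ is an anti-isomorphism
$\tors\Lambda\to\tors\Lambda^{\op}$. We write $\mathsf T(M)$ for the smallest torsion class
containing $M$.

A module $M$ is \emph{support $\tau$-tilting} if $\Hom_\Lambda(M,\tau M)=0$ and $M$ has
$\#\Supp M$ non-isomorphic indecomposable summands. The basic ones, up to isomorphism, form the
poset $\sttilt\Lambda$. It is ordered by inclusion of the classes $\Fac M$ of factor modules of
finite direct sums of copies of $M$.

\begin{theorem}[{\cite[Theorem 2.7]{AIR}, \cite[Theorem 3.8]{DIJ}}]\label{finite}
The map $M\mapsto\Fac M$ is a poset embedding $\sttilt\Lambda\to\tors\Lambda$. It is bijective
if $\sttilt\Lambda$ is finite.
\end{theorem}

A \emph{brick} is a nonzero module whose nonzero endomorphisms are invertible. The next lemma
is well known (see \cite{BCZ,DIJ}), and we include its proof.

\begin{lemma}\label{brick}
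If $B$ is a brick, then $\mathsf T(B)$ is join-irreducible in $\tors\Lambda$ and determines $B$
up to isomorphism.
\end{lemma}

\begin{proof}
The modules $M$ such that every nonzero morphism $M\to B$ is surjective form a torsion class
containing $B$. Hence
\[
\text{$B$ is a factor module of every $M\in\mathsf T(B)$ with $M\notin{}^\perp B$.}
\]
Suppose $\mathsf T(B)=\T_1\vee\T_2$. Since $B\notin{}^\perp B$, some $\T_r$ is not contained in
${}^\perp B$. Then $B\in\T_r$, so $\T_r=\mathsf T(B)$. If $B'$ is a brick with
$\mathsf T(B')=\mathsf T(B)$, then $B'\notin{}^\perp B$, so $B$ is a factor module of $B'$. By
symmetry $B\simeq B'$.
\end{proof}

\subsection{Weak orders on symmetric groups}
Let $n\geq1$. We write the elements of $\Sym_{n+1}$ as words in which each of the letters
$0,1,\dots,n$ occurs once. A \emph{pair} means $(a,b)$ with $0\le a<b\le n$. The set $\Inv(w)$
consists of the pairs $(a,b)$ such that $b$ precedes $a$ in $w$. The \emph{weak order} is
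\[
w\le w'\iff\Inv(w)\subseteq\Inv(w').
\]
This is the right weak order. It is isomorphic to the left weak order, used in \cite{K1}, by
$w\mapsto w^{-1}$. We use the following standard facts (see \cite[Chapter 3]{BjB}).
\begin{itemize}
\item A set of pairs has the form $\Inv(w)$ if and only if both it and its complement are
transitive relations.
\item $\Sym_{n+1}$ is a lattice, and reversing words is an anti-automorphism.
\item The atoms are the elements $s_1,\dots,s_n$ with $\Inv(s_i)=\{(i-1,i)\}$.
\item A word is join-irreducible if and only if it has exactly one \emph{descent}, that is, one
letter immediately followed by a smaller one.
\end{itemize}

Let $L$ be a finite lattice with atoms $s_1,\dots,s_n$. Define the \emph{support} of $z\in L$ by
\[
\Supp z=\Big\{j\ \Big|\ z\not\le\bigvee_{l\neq j}s_l\Big\},
\]
and let $L_i$ be the set of join-irreducible elements $z$ such that $s_l\not\le z$ for all
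$l\ne i$.

\begin{lemma}\label{support}
For $L=\Sym_{n+1}$, the map $\Supp$ is a bijection from $L_i$ to the set of intervals
$\{p,\dots,q\}$ with $1\le p\le i\le q\le n$.
\end{lemma}

\begin{proof}
By transitivity of inversion sets, $\bigvee_{l\ne j}s_l$ is the word
$(j-1)\cdots1\,0\ n\,(n-1)\cdots j$. So $j\in\Supp w$ if and only if $a<j\le b$ for some
$(a,b)\in\Inv(w)$.

A word lies above no $s_l$ with $l\ne i$ if and only if it is a shuffle of the increasing words
$0\cdots(i-1)$ and $i\cdots n$. The shuffles with exactly one descent are
\[
\big[\,0\cdots(p-2)\,\big]\ \big[\,i\cdots q\,\big]\ \big[\,(p-1)\cdots(i-1)\,\big]\
\big[\,(q+1)\cdots n\,\big]\qquad(1\le p\le i\le q\le n),
\]
where the outer blocks may be empty. This word has support $\{p,\dots,q\}$.
\end{proof}

\section{Main result}

Kase's classification is expressed by the following condition on $\Lambda$.

\begin{condition}\label{cond}\leavevmode
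\begin{enumerate}[(a)]
\item The vertices can be numbered so that $Q^\circ$ is
$1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$.
\item Every arrow $x\colon i\to j$ of $Q^\circ$ satisfies
$x\Lambda e_j=e_i\Lambda e_j=e_i\Lambda x$.
\item For all vertices $i,j$, the shortest path $w^i_j$ from $i$ to $j$ is nonzero in $\Lambda$.
\end{enumerate}
\end{condition}

\begin{example}
The preprojective algebra of type $A_n$, the Auslander algebra of $k[X]/(X^n)$ and the double
quiver of type $A_n$ modulo its $2$-cycles all satisfy the condition \cite[Example 3.2]{K1}. So
the three computations of the weak order on $\Sym_{n+1}$ recalled in the introduction are cases
of the next theorem. None of them is used in its proof.
\end{example}

\begin{theorem}[{Kase \cite[Theorem 3.3]{K1}}]\label{main}
There is a poset isomorphism $\sttilt\Lambda\simeq(\Sym_{n+1},\le)$ if and only if Condition
\ref{cond} holds for $\Lambda$.
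\end{theorem}

\begin{remark}
Eisele, Janssens and Raedschelders \cite{EJR} showed that $\sttilt\Lambda$ is unchanged when
central elements of $J$ are factored out. As Kase points out \cite[Remark 3.4]{K1}, an algebra
satisfying Condition \ref{cond} may have too few central elements for this reduction to help.
In Lemma \ref{key} we borrow from \cite{EJR} the idea of multiplying by elements of $J$.
However, our elements have to commute with only one of the two arrows between neighboring
vertices, and (b) always provides enough of these.
\end{remark}

\section{Proof of Theorem \ref{main}}

By Theorem \ref{finite}, $\sttilt\Lambda\simeq\Sym_{n+1}$ if and only if
$\tors\Lambda\simeq\Sym_{n+1}$. It therefore suffices to prove Propositions \ref{if} and
\ref{onlyif} below.

\subsection{`if' part}
Suppose that Condition \ref{cond} holds. Name the arrows of $Q^\circ$ as
$\alpha_c\colon c\to c+1$ and $\beta_c\colon c+1\to c$ for $1\le c<n$. We set $e_0$, $e_{n+1}$,
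$\alpha_0$, $\beta_0$, $\alpha_n$ and $\beta_n$ equal to zero. We begin with two elementary
observations, which are also made in \cite{K1}.

\begin{lemma}\label{paths}\leavevmode
\begin{enumerate}[\rm(1)]
\item $R_ix=xR_j$ for every arrow $x\colon i\to j$ of $Q^\circ$.
\item Every element of $I$ is a linear combination of paths containing a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\in R_i$. By (b), $rx=\lambda x+xr'$ with $\lambda\in k$ and $r'\in R_j$. Then
$\lambda x\in J^2$, so $\lambda=0$. The other inclusion is symmetric.

(2) Any path from $i$ to $j$ other than $w^i_j$ arises from $w^i_j$ by inserting cycles. By (1)
its image in $\Lambda$ lies in $R_iw^i_j$. If $w^i_j$ had coefficient $\lambda\ne0$ in an element
of $e_iIe_j$, we would get $(\lambda e_i+r)w^i_j=0$ in $\Lambda$ for some $r\in R_i$. This
contradicts (c), since $\lambda e_i+r$ is invertible in $e_i\Lambda e_i$.
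\end{proof}

\begin{definition}
Let $(a,b)$ be a pair. A \emph{string of type $(a,b)$} is a representation $X$ of $Q$ with a
basis $u_{a+1},\dots,u_b$, where $u_i\in Xe_i$, of the following form. For each $c$ with
$a<c<b$, exactly one of
\[
u_c\alpha_c=u_{c+1}\quad(\text{$X$ \emph{points right} at $c$}),\qquad
u_{c+1}\beta_c=u_c\quad(\text{$X$ \emph{points left} at $c$})
\]
holds. All other products of a basis vector with an arrow are zero.
\end{definition}

Cycles act as zero on a string, so every string is a $\Lambda$-module by Lemma \ref{paths}(2).
A submodule or factor module of a string $X$ of type $(a,b)$ is a direct sum of strings, one for
each maximal interval in its support. The type $(p,q)$ of such a summand satisfies:
\begin{enumerate}
\item[(S)] for a submodule, $X$ points right at $p$ unless $p=a$, and left at $q$ unless $q=b$;
\item[(F)] for a factor module, $X$ points left at $p$ unless $p=a$, and right at $q$ unless
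$q=b$.
\end{enumerate}

Let $U$ be a nonempty proper subset of $\{0,\dots,n\}$, with complement $\overline U$. Define
strings
\[
X_U\text{ of type }(\min\overline U,\max U),\qquad
Y_U\text{ of type }(\min U,\max\overline U),
\]
both pointing right at elements of $U$ and left at elements of $\overline U$. If the first entry
of the type exceeds the second, the module is taken to be zero. For a module $M$, put
$d_i=\dim Me_i$, so that $d_0=d_{n+1}=0$, and
\[
\delta_U(M)=\sum_{c\in U}(d_c-d_{c+1}).
\]
Then $\delta_U$ is additive on short exact sequences and $\delta_{\overline U}=-\delta_U$.
With $[c\in U]$ denoting $1$ if $c\in U$ and $0$ otherwise, we have
\begin{equation}\label{delta}
\delta_U(X)=[b\in U]-[a\in U]\qquad\text{for every string $X$ of type $(a,b)$.}
\end{equation}

\begin{lemma}\label{key}
Let $M$ be any $\Lambda$-module.
\begin{enumerate}[\rm(1)]
\item If $\delta_U(M)>0$, then $\Hom_\Lambda(X_U,M)\ne0$.
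\item If $\delta_U(M)<0$, then $\Hom_\Lambda(M,Y_U)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the following linear system in unknowns $v_i\in Me_i$ $(0\le i\le n+1)$:
\begin{equation}\label{system}
v_c\alpha_c=v_{c+1}\quad(c\in U),\qquad v_{c+1}\beta_c=v_c\quad(c\in\overline U).
\end{equation}
It has $\sum_{c=0}^nd_c$ scalar unknowns and
$\sum_{c\in U}d_{c+1}+\sum_{c\in\overline U}d_c$ scalar equations. The difference is
$\delta_U(M)>0$, so there is a nonzero solution. Choose a nonzero solution $(v_i)$ with all
$v_i\in MJ^t$, where $t\geq 0$ is as large as possible.

We claim that $v_iR_i=0$ for $1\le i\le n$. Let $r_i\in R_i$. Moving away from $i$ one vertex at
a time, Lemma \ref{paths}(1) lets us choose $r_j\in R_j$ for the other vertices $j$ so that
\[
r_c\alpha_c=\alpha_cr_{c+1}\quad(c\in U),\qquad
r_{c+1}\beta_c=\beta_cr_c\quad(c\in\overline U),
\]
where $r_0=r_{n+1}=0$. Then $(v_jr_j)_j$ is a solution of \eqref{system} with entries in
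$MJ^{t+1}$. It is zero by the choice of $t$, which proves the claim.

By the claim, all loops annihilate the $v_i$, and
\[
v_{c+1}\beta_c=v_c\alpha_c\beta_c=0\quad(c\in U),\qquad
v_c\alpha_c=v_{c+1}\beta_c\alpha_c=0\quad(c\in\overline U).
\]
Put $a=\min\overline U$ and $b=\max U$. As $v_0=v_{n+1}=0$, the equations \eqref{system} give
$v_i=0$ for $i\le a$ and for $i>b$. In particular $a<b$ and $v_{a+1}\beta_a=v_b\alpha_b=0$.
Thus $u_i\mapsto v_i$ is a nonzero morphism $X_U\to M$.

(2) The algebra $\Lambda^{\op}$ also satisfies Condition \ref{cond}. The duality $D$ preserves
the type of a string and reverses its directions, so $DY_U$ is the module $X_{\overline U}$ over
$\Lambda^{\op}$. Since $\delta_{\overline U}(DM)=-\delta_U(M)>0$, we can apply (1) to $DM$.
\end{proof}

For a class $\mathcal C$ of modules, let $E(\mathcal C)$ be the set of types of the strings in
$\mathcal C$.

\begin{lemma}\label{word}
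For each torsion class $\T$, every pair lies in exactly one of $E(\T)$ and $E(\T^\perp)$.
Moreover, $E(\T)=\Inv(w_\T)$ for a unique $w_\T\in\Sym_{n+1}$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be strings of type $(a,b)$. Then $X=X_U$, where $U$ consists of
$0,\dots,a-1$, the places at which $X$ points right, and $b$. By \eqref{delta} we have
$\delta_U(X')=1$, so $\Hom_\Lambda(X,X')\neq0$ by Lemma \ref{key}. Hence $E(\T)$ and
$E(\T^\perp)$ are disjoint.

Given a pair $(a,b)$, let $X$ be the string of this type which points right at $c$ exactly when
$(a,c)\in E(\T)$. Take a submodule $X'\in\T$ with $X/X'\in\T^\perp$. One of $X'$ and $X/X'$ is
nonzero at the vertex $a+1$, and so has a string of some type $(a,c)$ as a summand. Suppose that
$c<b$. If this summand belongs to $X'$, then $(a,c)\in E(\T)$, and $X$ points left at $c$ by
(S). If it belongs to $X/X'$, then $(a,c)\notin E(\T)$, and $X$ points right at $c$ by (F). Both
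cases contradict the choice of $X$. So $c=b$, and $(a,b)\in E(\T)\cup E(\T^\perp)$.

Finally, joining strings of types $(a,b)$ and $(b,c)$ by the arrow $\alpha_b$ gives a string of
type $(a,c)$ which is an extension of the two. Hence $E(\T)$ and its complement $E(\T^\perp)$
are transitive.
\end{proof}

By a \emph{prefix} of a word $w$ we mean the set of its first $m$ letters, for some
$1\le m\le n$.

\begin{lemma}\label{prefix}
Let $\T$ be a torsion class and $U$ a prefix of $w\in\Sym_{n+1}$. If $w\le w_\T$, then
$X_U\in\T$. If $w\ge w_\T$, then $Y_U\in\T^\perp$.
\end{lemma}

\begin{proof}
If $X_U\notin\T$, it has a nonzero factor module in $\T^\perp$. Take a string summand of this
factor module, of type $(p,q)$. By (F), $p\notin U$ and $q\in U$. So $(p,q)$ lies in $\Inv(w)$
but not in $\Inv(w_\T)$, and $w\not\le w_\T$.

If $Y_U\notin\T^\perp$, it has a nonzero submodule in $\T$. Take a string summand of this
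submodule, of type $(p,q)$. By (S), $p\in U$ and $q\notin U$. So $(p,q)$ lies in $\Inv(w_\T)$
but not in $\Inv(w)$, and $w\not\ge w_\T$.
\end{proof}

\begin{proposition}\label{if}
Under Condition \ref{cond}, the map $\T\mapsto w_\T$ is a poset isomorphism
$\tors\Lambda\to\Sym_{n+1}$.
\end{proposition}

\begin{proof}
Clearly $\T\subseteq\T'$ implies $w_\T\le w_{\T'}$. Conversely, suppose $w_\T\le w_{\T'}$, and
let $M\in\T\cap\T'^{\perp}$. For each prefix $U$ of $w_\T$, Lemma \ref{prefix} gives
$X_U\in\T'$ and $Y_U\in\T^\perp$. Hence
\[
\Hom_\Lambda(X_U,M)=0=\Hom_\Lambda(M,Y_U),
\]
and $\delta_U(M)=0$ by Lemma \ref{key}. The sum defining $\delta_U(M)$ also vanishes for
$U=\emptyset$ and $U=\{0,\dots,n\}$. Taking successive differences, we get $d_c=d_{c+1}$ for
$0\le c\le n$, so $M=0$. Thus no module in $\T$ has a nonzero factor module in $\T'^\perp$, which
means that $\T\subseteq\T'$.

It remains to prove surjectivity. For this we use the usual torsion class of a linear form
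(see \cite{BKT}). Given $w$, let $\theta$ be the sum of the $\delta_U$ over all prefixes $U$ of
$w$, and put
\[
\T=\{M\mid\theta(N)\ge0\text{ for every factor module $N$ of $M$}\}.
\]
This is a torsion class because $\theta$ is additive. By \eqref{delta}, the value of $\theta$ on
a string of type $(a,b)$ is positive if $(a,b)\in\Inv(w)$ and negative otherwise. Hence
$E(\T)\subseteq\Inv(w)$. Now let $X$ be any string whose type is in $\Inv(w)$, and let $X'$ be a
submodule of $X$ maximizing $\theta$. Then $X'\in\T$ by maximality, and $X'\ne0$ since
$\theta(X')\ge\theta(X)>0$. So $X\notin\T^\perp$. By Lemma \ref{word} we obtain
$\Inv(w)\subseteq E(\T)$, and therefore $w=w_\T$.
\end{proof}

\subsection{`only if' part}
Now suppose that $L=\tors\Lambda$ is isomorphic to $\Sym_{n+1}$. For a set $V$ of vertices,
$\bigvee_{l\in V}\mathsf T(S_l)$ consists of the modules with support in $V$. Every nonzero
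torsion class contains a simple module, so the atoms of $L$ are the classes $\mathsf T(S_i)$.
Hence $Q$ has $n$ vertices, and we number them so that $\mathsf T(S_i)$ corresponds to $s_i$.
The support of $\T\in L$ is then the union of the supports of its modules, and
$\Supp\mathsf T(M)=\Supp M$.

If $B$ is a brick with top $S_i$, then $\mathsf T(B)\subseteq{}^\perp S_l$ for all $l\neq i$. So
$\mathsf T(B)\in L_i$ by Lemma \ref{brick}, and Lemmas \ref{brick} and \ref{support} give the
following statement.
\begin{equation}\label{star}
\text{The support of a brick with top $S_i$ is an interval, and it determines the brick.}
\end{equation}

We apply this to the factor modules of
\[
\Delta_i=e_i\Lambda/R_i\Lambda.
\]
A nonzero factor module $N$ of $\Delta_i$ is generated by the one-dimensional space $Ne_i$, so
it is a brick with top $S_i$. Note also that $\Delta_ie_j=e_i\Lambda e_j/R_i\Lambda e_j$ is the
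top of the left $e_i\Lambda e_i$-module $e_i\Lambda e_j$.

\begin{lemma}\label{thin}
$\dim\Delta_ie_j=1$ for all vertices $i,j$.
\end{lemma}

\begin{proof}
A composition series of $\Delta_i$ yields $\dim\Delta_i$ nonzero factor modules, of different
dimensions. Their supports form a chain of nonempty subsets of $\Supp\Delta_i$, and they are
pairwise distinct by \eqref{star}. Hence $\dim\Delta_i\le\#\Supp\Delta_i$, that is,
$\dim\Delta_ie_j\le1$ for all $j$.

By Lemma \ref{support}, some $\T\in L_i$ has support $\{1,\dots,n\}$. As $\T$ contains no $S_l$
with $l\ne i$, the top of each module in $\T$ is a sum of copies of $S_i$. So
$\T\subseteq\Fac(e_i\Lambda)$, and $e_i\Lambda e_j\neq0$ for all $j$. By Nakayama's lemma,
$\Delta_ie_j\ne0$.
\end{proof}

\begin{proposition}\label{onlyif}
If $\tors\Lambda\simeq\Sym_{n+1}$, then Condition \ref{cond} holds.
\end{proposition}

\begin{proof}
Let $x\colon i\to j$ be an arrow with $i\neq j$. Since $R_i\Lambda e_j\subseteq J^2$, the
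one-dimensional space $\Delta_ie_j$ maps onto $e_i(J/J^2)e_j$. Hence $x$ is the only arrow from
$i$ to $j$, and its class spans $\Delta_ie_j$.

(a) It follows that $\Delta_i/\Delta_iJ^2$ has a factor module with top $S_i$ and radical $S_j$.
Its support $\{i,j\}$ is an interval by \eqref{star}, so $|i-j|=1$. By Lemma \ref{thin} there are
paths from $1$ to $n$ and from $n$ to $1$. Therefore all the arrows $c\to c+1$ and $c+1\to c$
occur.

(b) As $x$ spans the top of the left $e_i\Lambda e_i$-module $e_i\Lambda e_j$, Nakayama's lemma
gives $e_i\Lambda e_j=e_i\Lambda x$. Since $\Sym_{n+1}$ is self-dual, we also have
$\tors\Lambda^{\op}\simeq\Sym_{n+1}$. The same equality for $\Lambda^{\op}$ reads
$e_i\Lambda e_j=x\Lambda e_j$.

(c) Let $i,j$ be any vertices. By Lemma \ref{thin}, some path from $i$ to $j$ is nonzero in
$\Delta_i$. A cycle at a vertex $l$ acts nilpotently on the one-dimensional space $\Delta_ie_l$,
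and hence as zero. So this path contains no cycle, and by (a) it is $w^i_j$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A remark on bricks}

The proof also describes the bricks of all algebras in Theorem \ref{main}.

\begin{corollary}
Under Condition \ref{cond}, the bricks of $\Lambda$ are exactly the strings.
\end{corollary}

\begin{proof}
Every string is a brick. The isomorphism classes of strings correspond bijectively, by
$U\mapsto X_U$, to the subsets $U$ with $\min\overline U<\max U$. So do the words with exactly
one descent, by listing first $U$ and then $\overline U$ in increasing order. Hence, by
Proposition \ref{if}, there are as many strings as join-irreducible torsion classes. By Lemma
\ref{brick} there are no other bricks.
\end{proof}

\end{document}
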